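\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{N_{cc}}

\begin{document}
\title{Sharp conditions for percolation in the\\ Continuum Random Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the continuum random cluster model, a Boolean model with activity $z$ and radius law $Q$ is reweighted by a factor $q$ per connected component. For $q\ge1$ we prove percolation at large $z$ whenever $Q(\{0\})<1/q$, with no moment assumption, and we show that the constant $1/q$ is optimal. For $q<1$ we prove that a subcritical phase exists if and only if the volume of a ball has an exponential moment. We show that there is in general no percolation threshold: for every $q>1$, in high dimension and with two positive radii, raising $z$ can destroy percolation. Finally, for non-integrable radii, we determine exactly when the model is unique at large $z$. This settles a conjecture of Dereudre and Houdebert. Consequences for the Widom-Rowlinson model are derived.
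\end{abstract}

\section{Introduction}
The Continuum Random Cluster Model (CRCM) is a Gibbs process of balls in $\R^d$, $d\geq2$. Its formal density with respect to the Poisson Boolean model of activity $z$ and radius law $Q$ is $q^{\N}$, where $\N$ counts connected components. We ask for which $Q$ it percolates at large $z$, for which $Q$ it has a subcritical phase, and whether a single threshold separates the two regimes.

For integer $q$ the CRCM is the Fortuin-Kasteleyn representation of the Widom-Rowlinson model \cite{WR}. With constant radii, its percolation was used in \cite{CCK,GH} to prove symmetry breaking. With random radii, Dereudre and Houdebert \cite{DH15} constructed it in two cases: $q\ge1$ with $\int R^dQ(dR)<\infty$, and $q<1$ with bounded radii. In both cases Houdebert \cite[Theorems 2 and 3]{H} proved absence of percolation at small $z$ and percolation at large $z$, the latter under the assumption $Q(\{0\})=0$ when $q\geq1$. He conjectured that $Q(\{0\})<1$ is enough, and he asked whether there is a threshold. For $q\ge1$, uniqueness at small $z$ was later obtained in \cite{HH}.

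When $\int R^dQ(dR)=\infty$ the Poisson process covers the space and is itself a CRCM. It is conjectured in \cite{DH15} that there is no other one at large $z$. A weak form of the corresponding Widom-Rowlinson conjecture, for free boundary conditions in long thin boxes, is proved in \cite{DH19}. That proof assumes a very heavy tail and $Q(\{0\})<1/q$, and both assumptions are described there as technical.

We resolve these three questions and treat unbounded radii for $q<1$. The atom at $0$ matters because a point earns the factor $q$ only where it is uncovered. Points therefore exert a pressure on the other balls, by the mechanism which produces the area interaction in \cite{WR} (see \cite{DH21} for its phase diagram). When $Q(\{0\})>1/q$ this pressure prevents percolation at large $z$. In high dimension percolation sets in before the pressure is felt, and monotonicity in $z$ fails. Non-monotone Widom-Rowlinson models were found on specially designed graphs by Brightwell, H\"aggstr\"om and Winkler \cite{BHW}; we know of no earlier example in Euclidean space.

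Section \ref{s:not} defines the model and Section \ref{s:res} states the results. Section \ref{s:tools} collects four tools. Sections \ref{s:1} to \ref{s:4} contain the proofs of Theorems \ref{t1} to \ref{t4}. The Annex deals with the Widom-Rowlinson model.

\section{Notations and definitions}\label{s:not}
\subsection{State space and reference measure}
We identify $X=(x,R)\in S=\R^d\times[0,\infty)$ with the closed ball $B(x,R)$. We write $B_s=B(0,s)$, $|\cdot|$ for the volume, $v=|B_1|$, and $\oplus$ for the Minkowski sum. A configuration $\omega$ is a family of balls with locally finite centres. The union of its balls is $L(\omega)$, the balls centred in $\Lambda$ form $\omega_\Lambda$, and those which meet $B_s$ form $\omega^s$.

Let $m(dX)=dx\,Q(dR)$ and let $\pi^{z,Q}$ be the Poisson process of intensity $zm$. For functions of a finite configuration $\xi$, whose number of balls is $\#\xi$, we set
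\[
\int f(\xi)\,d\xi=\sum_{n\ge0}\frac1{n!}\int f(\delta_{X_1}+\dots+\delta_{X_n})\,m(dX_1)\cdots m(dX_n).
\]
The letter $C$ denotes constants which do not depend on $z$.

\subsection{Interaction}
Two balls are adjacent, written $X\sim Y$, if they intersect. Components refer to this graph. Let $k(A,\omega)$ be the number of components of $\omega$ which meet $A\subset\R^d$. Comparing volumes shows that
\begin{equation}\label{pack}
\text{at most }|A\oplus B_{2r}|/(vr^d)\text{ disjoint balls of radius at least $r$ meet }A.
\end{equation}
In particular $k(A,\omega)$ is finite for bounded $A$.

For finite $\xi$, let $\N(\xi|\eta)$ be the number of components of $\xi+\eta$ containing a ball of $\xi$, minus $k(L(\xi),\eta)$. This is the change in the number of components caused by adding $\xi$ to $\eta$. We have $\N(\xi+\xi'|\eta)=\N(\xi|\xi'+\eta)+\N(\xi'|\eta)$ and
\begin{equation}\label{Nb}
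-k(L(\xi),\eta)\le \N(\xi|\eta)\le \N(\xi)\le\#\xi .
\end{equation}

\subsection{Continuum Random Cluster Model}
\begin{definition}
A stationary probability measure $P$ is a CRCM$(z,Q,q)$ if, for each bounded $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}=\eta$ is proportional to
\begin{equation}\label{DLR}
z^{\#\xi}q^{\N(\xi|\eta)}\,d\xi,
\end{equation}
with an almost surely finite normalizing constant.
\end{definition}
These DLR equations are equivalent \cite{NZ} to the GNZ equation
\begin{equation}\label{GNZ}
\E\sum_{X\in\omega}F(X,\omega-\delta_X)=z\int\E\big[F(X,\omega)\,q^{1-k(X,\omega)}\big]m(dX),\qquad F\ge0 .
\end{equation}
By iteration, the same equation holds for sums over finite subconfigurations $\xi$, with the weight $z^{\#\xi}q^{\N(\xi|\omega)}d\xi$ on the right. Hence \eqref{DLR} also gives the conditional law of the balls in any Borel subset of $\Lambda\times[0,\infty)$, given all the other balls. If $q\ge1$, the intensity of this conditional law is at most $qz\,m$.

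\section{Results}\label{s:res}
\subsection{Percolation results}
A measure percolates if there is almost surely an infinite component. By ``no CRCM percolates'' we mean that this event has probability $0$ under each of them.

\begin{theorem}\label{t1}
Let $q\ge1$.
\begin{enumerate}
\item[(a)] If $Q(\{0\})<1/q$, then for all large $z$ every CRCM$(z,Q,q)$ percolates.
\item[(b)] If $Q(\{0\})>1/q$ and $\int R^dQ(dR)<\infty$, then for all large $z$ no CRCM$(z,Q,q)$ percolates.
\end{enumerate}
\end{theorem}
Part (b) disproves the conjecture of \cite{H}. Its moment assumption is necessary, since otherwise $\pi^{z,Q}$ is a percolating CRCM.

\begin{theorem}\label{t2}
Let $q<1$.
\begin{enumerate}
\item[(a)] If $\int e^{cR^d}Q(dR)<\infty$ for some $c>0$, then for all small $z$ a CRCM$(z,Q,q)$ exists and no CRCM$(z,Q,q)$ percolates.
\item[(b)] Otherwise, for every $z>0$, there is no CRCM$(z,Q,q)$ if $\int R^dQ(dR)<\infty$, and $\pi^{z,Q}$ is the only one if $\int R^dQ(dR)=\infty$.
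\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
Let $q>1$ and $1/q<p<1$. For every $d\ge d_0(p,q)$ there exist $0<\rho<1$ and $0<z_-<z_+$ such that, with $Q=p\delta_\rho+(1-p)\delta_1$, every CRCM$(z_-,Q,q)$ percolates and no CRCM$(z_+,Q,q)$ percolates.
\end{theorem}
This law satisfies all the assumptions of \cite[Theorem 2]{H}. As $z$ grows, percolation therefore appears, disappears and appears again.

For non-integrable radii we set $M(T)=\int\min(R,T)^d\,Q(dR)$.
\begin{theorem}\label{t4}
Let $q>1$ and $\int R^dQ(dR)=\infty$.
\begin{enumerate}
\item[(a)] If $Q(\{0\})<1/q$ and $\liminf_{T\to\infty}M(T)/\log T>0$, then for all large $z$ the only CRCM$(z,Q,q)$ is $\pi^{z,Q}$.
\item[(b)] If either condition fails, then for every $z>0$ there is another CRCM$(z,Q,q)$.
\end{enumerate}
\end{theorem}
For instance, let $Q$ have no atom and let $Q((t,\infty))\sim t^{-d}(\log t)^{-b}$. The conjecture of \cite{DH15} is true for $b=0$ and false for $0<b\le1$.

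\begin{remark}
We do not decide the boundary case $Q(\{0\})=1/q$ of Theorem \ref{t1}. The existence of a threshold in low dimension, or for constant radii, also remains open.
\end{remark}

\subsection{Phase transition for the Widom-Rowlinson model}
Let $q\ge2$ be an integer and give each ball one of $q$ colours. Let $\mathcal A$ be the event that adjacent balls always have the same colour. A WR$(qz,Q,q)$ is a stationary measure with conditional laws proportional to $z^{\#\xi}\1_{\mathcal A}(\xi+\eta)\,d\xi$, where $d\xi$ now includes the sum over colours.

\begin{theorem}\label{t5}
Let $q\ge2$ be an integer.
\begin{enumerate}
\item[(a)] There are $q$ ergodic WR$(qz,Q,q)$, distinguished by the colour of the infinite component, in two cases: for large $z$ when $Q(\{0\})<1/q$ and $\int R^dQ(dR)<\infty$, and for $z=z_-$ in Theorem \ref{t3}.
\item[(b)] Every WR$(qz,Q,q)$ is invariant under permutations of the colours for large $z$ in Theorem \ref{t1}(b), and for $z=z_+$ in Theorem \ref{t3}.
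\item[(c)] Under the assumptions of Theorem \ref{t4}(a) and for large $z$, every WR$(qz,Q,q)$ is a mixture of the $q$ one-colour Poisson processes. Under those of Theorem \ref{t4}(b) this is false for every $z$.
\end{enumerate}
\end{theorem}

\section{Geometric and compactness tools}\label{s:tools}
The first lemma uses the star-shaped cells of Kneser's argument for parallel sets \cite{Kn}.

\begin{lemma}\label{l:dil}
Let $U$ be a countable union of balls of radii at least $T>0$. Let $U^{+s}$ be obtained by adding $s$ to each radius. For every Borel set $A$,
\[
|A\cap U^{+s}\setminus U|\le\big((1+s/T)^d-1\big)\,|U\cap(A\oplus B_{T+s})|.
\]
\end{lemma}
\begin{proof}
By Fatou's lemma it suffices to treat finitely many balls $(x_i,R_i)$. Assign $y\in\R^d$ to the first index which minimizes $|y-x_i|-R_i$. By the triangle inequality, the cell $V_i$ is star-shaped about $x_i$. On a ray from $x_i$, the points of $V_i\cap A\cap U^{+s}\setminus U$ lie at distances in $(R_i,R_i+s]$. If there is such a point, the points at distances in $[R_i-T,R_i]$ belong to $V_i\cap U\cap(A\oplus B_{T+s})$. The ratio of the $r^{d-1}dr$-measures of these two intervals is largest when $R_i=T$. Integrate in polar coordinates and sum over $i$.
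\end{proof}

The second is a tree bound of Koteck\'y-Preiss type \cite{KP}.

\begin{lemma}\label{l:tree}
Let $\alpha>0$ and write $a(X)=a(R)=1+\alpha R^d$ for $X=(x,R)$. Let $\mu$ be a measure on $[0,\infty)$ such that
\begin{equation}\label{KP}
\int e^{2a(R)}\mu(dR)\le\frac{\alpha}{2^{d+1}v}.
\end{equation}
Define $m_\mu$ and $d_\mu\chi$ with $\mu$ in place of $Q$. Then for every ball $X$,
\[
\int_{Y\sim X}a(Y)e^{a(Y)}m_\mu(dY)\le \frac{a(X)}2,\qquad
\int\1_{\{\chi\text{ connected},\ L(\chi)\text{ meets }X\}}\,d_\mu\chi\le \frac{a(X)}2 .
\]
\end{lemma}
\begin{proof}
The first bound follows from $(R+R')^d\le2^d\alpha^{-1}a(R)a(R')$ and $a^2\le e^a$. Let $t_n(Y)$ be the total weight of the trees of adjacent balls with root $Y$ and height at most $n$. Then $t_0=1$ and $t_{n+1}(Y)=\exp\int_{Y'\sim Y}t_n\,dm_\mu$, so $t_n\le e^a$ by induction. Each $\chi$ in the second integral has a spanning tree rooted at some $Y\sim X$. That integral is therefore at most $\int_{Y\sim X}e^a\,dm_\mu$.
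\end{proof}

The third is a version of the Burton-Keane argument \cite{BK}. The \emph{branches} of a vertex $X$ in a graph $G$ are the components of $G-X$ which contain a neighbour of $X$. A ball $X\in\omega$ has $k(X,\omega-\delta_X)$ branches.

\begin{lemma}\label{l:BK}
(i) Let $W$ be a finite set of vertices and $l\geq1$. At most $\#W/l$ vertices have three branches each containing at least $l$ elements of $W$.

(ii) In a stationary process of balls with finite intensity, almost surely no ball has three infinite branches.
\end{lemma}
\begin{proof}
(i) We may assume that $G$ is connected. Replace it by the tree in which each vertex is joined to the blocks containing it. This does not change how the vertices are split into branches. The edges with at least $l$ elements of $W$ on each side form a finite subtree, in which the vertices to be counted have degree at least $3$. This subtree has at least as many leaves as such vertices. Behind the leaves lie disjoint subsets of $W$ of size at least $l$.

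(ii) Consider the balls $(x,R)$ having three branches which each contain $l$ balls centred in $B(x,s)$. Apply (i) with $W=\omega_{\Lambda\oplus B_s}$ for large cubes $\Lambda$. The intensity of these balls is at most $1/l$ times the total intensity. Let $s\to\infty$ and then $l\to\infty$.
\end{proof}

\begin{lemma}\label{l:comp}
Let a standard Borel space be the increasing union of sets $E_s$ of finite $\nu$-measure. Consider a sequence of point processes whose $j$-th factorial moment measures are at most $\nu^{\otimes j}$ for all $j$. Then a subsequence converges to a point process, in the sense that expectations converge for all bounded measurable functions of the restriction to any $E_s$.
\end{lemma}
\begin{proof}
Janossy measures are bounded by factorial moment measures. The restrictions to $E_s$ thus have densities at most $e^{\nu(E_s)}$ with respect to the Poisson process of intensity $\nu$. Use weak-$*$ compactness, a diagonal extraction and Kolmogorov's theorem.
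\end{proof}

We apply this lemma to the following measures. For an open cube $\Lambda$ let
\[
Z(\Lambda)=\int\1_{\{L(\xi)\subset\Lambda\}}z^{\#\xi}q^{\N(\xi)}d\xi .
\]
Sample $\xi$ from the normalized integrand and translate it by $-u$, with $u$ uniform in $\Lambda$. Call the resulting law $\bar P_\Lambda$.

A \emph{test function} is a bounded $F(X,\omega)\geq0$ which, for some $s$ and $l$, depends only on $(X,\omega^s)$ and vanishes unless $X\subset B_s$ and $\#\omega^s\le l$. If every $\omega^s$ is almost surely finite, test functions suffice to check \eqref{GNZ}, by the monotone class theorem. As $\Lambda$ grows, $\bar P_\Lambda$ satisfies \eqref{GNZ} up to $o(1)$ for each test function, since the equation is exact given $u$ whenever $B_s\subset\Lambda-u$. Moreover a fixed translation changes $\bar P_\Lambda$ by $o(1)$ in total variation.

\section{Proof of Theorem \ref{t1}: large activities}\label{s:1}
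\subsection{Percolation when $Q(\{0\})<1/q$}
As in \cite{H}, we look at covered cubes. Here whole clusters of the remaining cubes are resampled at once, so that the boundary cost does not depend on $z$.

Choose $0<r<r'$ such that $c:=Q([r,r'])-(q-1)Q([0,r))>0$. Tile $\R^d$ by cubes of diameter $r$, and let $u$ be their volume. A cube is \emph{good} if it contains the centre of a ball with radius in $[r,r']$, which then covers it. Otherwise it is \emph{bad}. Link two cubes if their distance is at most $2r'$. This defines a graph of some finite degree $D$, and \emph{clusters} are the components of bad cubes in this graph.

Let $\gamma$ be a finite set of cubes and $\partial\gamma$ the set of other cubes linked to it. Let $\xi$ consist of the balls of radius at most $r'$ centred in $\gamma$, and let $\eta=\omega-\xi$. Let $K$ be the number of components of $\eta$ within distance $r'$ of $\gamma$. Each of them has a ball within that distance, which either has radius larger than $r'$ or is centred in $\partial\gamma$. All the balls centred in a good cube of $\partial\gamma$ lie in one component of $\eta$. So \eqref{pack} gives $K\le C\#\gamma+Y_\gamma$, where $Y_\gamma$ counts the centres in the bad cubes of $\partial\gamma$. By \eqref{Nb} and \eqref{DLR},
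\begin{equation}\label{peierls}
P(\text{all cubes of $\gamma$ are bad}\mid\eta)\le q^K\,\frac{e^{qzu\,Q([0,r))\#\gamma}}{e^{zu\,Q([0,r'])\#\gamma}}\le q^{Y_\gamma}\varepsilon^{\#\gamma},
\qquad\varepsilon=q^Ce^{-czu}.
\end{equation}
At most $(eD)^j$ connected sets of $j$ cubes contain a given cube. Take $z$ so large that $e^2D\varepsilon\le1/2$.

We first show that all clusters are finite. Let $\Lambda$ be a box of $n^d$ cubes and let $I$ be the set of its cubes which are linked to the outside. Let $Y$ count the centres in the outside cubes linked to $\Lambda$. Let $\Gamma$ be the set of cubes joined to $I$ by a path of bad cubes of $\Lambda$. If $\Gamma=\gamma$ then $Y_\gamma\le Y$. Each component of $\gamma$ meets $I$, so \eqref{peierls} gives
\[
\E\big[e^{\#\Gamma}\mid\omega_{\Lambda^c}\big]\le q^Y\Big(\sum_{j\ge0}(e^2D\varepsilon)^j\Big)^{\#I}\le q^Y2^{\#I}.
\]
By Jensen's inequality, $\E\#\Gamma=O(n^{d-1})$. Every cube of $\Lambda$ in an infinite cluster belongs to $\Gamma$. By stationarity there is almost surely no such cube.

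Now consider a two-dimensional layer of cubes. If it contains no infinite path of good cubes, then by planar duality every finite part of it is surrounded by a $*$-circuit of bad cubes. Since clusters are finite, infinitely many of them then contain a circuit around the origin. By \eqref{peierls}, a given $\gamma$ is a cluster with probability at most $\varepsilon^{\#\gamma}$. The mean number of such clusters is thus at most $\sum_j j(eD\varepsilon)^j<\infty$. So an infinite path of good cubes exists almost surely, which proves (a).

\subsection{A criterion for the absence of percolation}
The next proposition is used again in Section \ref{s:3}.

\begin{proposition}\label{p:crit}
Let $q\ge1$, $\int R^dQ(dR)<\infty$, $\rho\ge0$ and $p=Q(\{\rho\})$. Set
\[
\beta=qpz-(qpz)^2v(2\rho)^d\log q,\qquad L_\rho(\chi)=\bigcup_{(x,R)\in\chi,\ R>\rho}B(x,R-\rho).
\]
Assume that $\beta\ge0$ and that, for some $z'>z$,
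\begin{equation}\label{crit}
\int\1_{\{\chi\text{ connected},\ L(\chi)\text{ meets }B_1\}}\,(z')^{\#\chi}e^{-\beta|L_\rho(\chi)|}\,d\chi<\infty .
\end{equation}
Then no CRCM$(z,Q,q)$ percolates.
\end{proposition}
\begin{proof}
Let $\Lambda$ be a large open cube. Let $\xi$ consist of the balls contained in $\Lambda$ and let $\eta=\omega-\xi$. Write $w(\xi)=z^{\#\xi}q^{\N(\xi|\eta)}$ and $Z=\int w\,d\xi$. All integrals are over configurations contained in $\Lambda$.

Put $W=|\Lambda\cap(L(\eta)\oplus B_\rho)|$. A point at distance $h$ from $\Lambda^c$ belongs to $L(\eta)\oplus B_\rho$ with probability at most $qzv\int_{2R+\rho\ge h}(R+\rho)^dQ(dR)$. Hence $\E W=o(|\Lambda|)$.

Fix a configuration $\chi$ in $\Lambda$ and let $A=L_\rho(\chi)\setminus(L(\eta)\oplus B_\rho)$. Let $\tau$ range over the configurations of balls of radius $\rho$ centred in $A$. These balls lie in $L(\chi)$ and miss $L(\eta)$. So if $L(\xi')$ misses $L(\chi)$, then
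\begin{equation}\label{two}
w(\xi'+\tau)=w(\xi')z^{\#\tau}q^{\N(\tau)},\qquad w(\xi'+\chi)\le w(\xi')z^{\#\chi}q^{\N(\chi)} .
\end{equation}
Now $\N(\tau)$ is at least $\#\tau$ minus the number of adjacent pairs. Jensen's inequality for the Poisson process of intensity $qpz$ on $A$ gives $\int z^{\#\tau}q^{\N(\tau)}d\tau\ge e^{\beta|A|}$. Since $\xi'+\tau$ determines $\xi'$ and $\tau$, we get
\begin{equation}\label{fill}
\int\1_{\{L(\xi')\cap L(\chi)=\emptyset\}}w(\xi')\,d\xi'\le Z\,e^{\beta W-\beta|L_\rho(\chi)|}.
\end{equation}

Let $\xi_n$ be the union of the components of $\xi$ with at least $n$ balls. Apply \eqref{two} and \eqref{fill} with $\chi=\xi_n$ and $\xi'=\xi-\xi_n$. The resulting weight of $\chi$ factorizes over its components, whence
\begin{align*}
\E\big[(z'/z)^{\#\xi_n}\mid\eta\big]
&\le e^{\beta W}\exp\Big(q\int\1_{\{\chi\text{ connected},\ \#\chi\ge n\}}(z')^{\#\chi}e^{-\beta|L_\rho(\chi)|}d\chi\Big)\\
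&\le e^{\beta W+\varepsilon_n|\Lambda|}.
\end{align*}
By \eqref{crit}, $\varepsilon_n$ can be chosen independent of $\Lambda$ and tending to $0$. Jensen's inequality yields $\log(z'/z)\,\E\#\xi_n\le\varepsilon_n|\Lambda|+o(|\Lambda|)$.

A ball of an infinite component belongs to a connected family of $n$ balls, and it is in $\xi_n$ as soon as $\Lambda$ contains that family. The intensity of such balls is therefore at most $\varepsilon_n/\log(z'/z)$ for every $n$, and it vanishes.
\end{proof}

\subsection{Absence of percolation when $Q(\{0\})>1/q$}\label{s:skel}
We check \eqref{crit} with $\rho=0$, so that $\beta=qpz$. Put $c=(qp-1)/2>0$ and $z'=(1+c)z$. Then $\beta-z'=cz$.

Single points give a finite contribution. Up to a null set, any other connected $\chi$ is of the form $\zeta+\tau$, where $\zeta$ has positive radii and $\tau$ consists of points of $L(\zeta)$.

We extract a \emph{skeleton} $\sigma$ from $\zeta$ as in Vitali's covering lemma. Scan the balls by decreasing radius, and keep a ball if its centre is in no ball kept before. The following properties hold.
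\begin{itemize}
\item Every ball of $\zeta-\sigma$ is centred in $L(\sigma)$.
\item The balls $B(x,R/2)$, for $(x,R)\in\sigma$, are disjoint.
\item The balls $B(x,2R)$ cover $L(\zeta)$. Hence they form a connected configuration, denoted by $2\sigma$, which meets $B_1$.
\end{itemize}
Integrating over $\tau$ turns $e^{-\beta|L(\zeta)|}$ into $e^{-(\beta-z'p)|L(\zeta)|}\le e^{-(\beta-z'p)|L(\sigma)|}$. Integrating over $\zeta-\sigma$ gives at most a factor $e^{z'(1-p)|L(\sigma)|}$. It remains to bound
\[
\int\1_{\{2\sigma\text{ connected},\ L(2\sigma)\text{ meets }B_1\}}\prod_{(x,R)\in\sigma}\1_{\{R>0\}}\,z'e^{-czv(R/2)^d}\,d\sigma .
\]
Let $\alpha=czv4^{-d}/3$, and let $\mu$ be the image of $\1_{\{R>0\}}z'e^{-3\alpha(2R)^d}Q(dR)$ under $R\mapsto2R$. By dominated convergence,
\[
\int e^{2a}\,d\mu=e^2z'\int_{R>0}e^{-\alpha(2R)^d}Q(dR)=o(\alpha)\qquad(z\to\infty).
\]
So \eqref{KP} holds for large $z$, and the integral is finite by Lemma \ref{l:tree}. This proves (b).

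\section{Proof of Theorem \ref{t2}: the case $q<1$}\label{s:2}
\subsection{Finite intensity}
The halving argument in the next proof comes from \cite[Section 6]{H}.

\begin{lemma}\label{l:int}
For $q<1$, every CRCM has finite intensity.
\end{lemma}
\begin{proof}
Call a ball of $\omega$ \emph{simple} if it has at most $4^d+2$ branches. By \eqref{GNZ}, simple balls have intensity at most $zq^{-4^d-1}$. Balls of radius $0$ are simple.

By \eqref{pack}, a non-simple ball $X=(x,R)$ has three neighbours of radius less than $R/2$ in distinct branches. From each of them, keep moving to a neighbour of less than half the current radius until a simple ball is reached. The centres stay in $B(x,3R)$, so the walk stops by local finiteness. It never visits $X$. Thus three branches of $X$ contain a simple ball centred in $B(x,3R)$.

Apply Lemma \ref{l:BK}(i) with $l=1$ to the simple balls centred in $\Lambda\oplus B_{3T}$, for large cubes $\Lambda$. The non-simple balls of radius at most $T$ have no larger intensity than the simple balls. Let $T\to\infty$.
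\end{proof}
By Lemma \ref{l:BK}(ii) and \eqref{GNZ}, it follows that for $m\otimes P$-almost all $(X,\omega)$ the ball $X$ meets at most two infinite components of $\omega$.

\subsection{The subcritical phase}
Under the assumption of (a), condition \eqref{KP} holds for small $z$ with $\alpha=c/2$ and $\mu=zq^{-2}Q$. On finite connected configurations put $\nu(d\chi)=qz^{\#\chi}d\chi$. By Lemma \ref{l:tree}, those which meet a ball $X$ have $\nu$-measure at most $q\,a(X)$.

By the iterated GNZ equation, the $j$-th factorial moment measure of the process of finite components has a density with respect to $\nu^{\otimes j}$. For disjoint $\chi_1,\dots,\chi_j$ this density is the probability that $L(\omega)$ misses them all, and otherwise it is $0$. So it is at most $1$. If $Y$ counts the finite components which meet given balls $X_1,\dots,X_n$, then
\[
\E\,q^{-Y}=\sum_{j\ge0}(q^{-1}-1)^j\,\E\binom Yj\le\exp\sum_{i=1}^na(X_i).
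\]
By \eqref{Nb} and the previous subsection, adding $X_1,\dots,X_n$ to $\omega$ lowers the number of components by at most $2n+Y$. Use the iterated GNZ equation once more, and then Lemma \ref{l:tree}. The mean number of self-avoiding paths of $n$ balls starting from $B_s$ is at most
\[
\int\1_{\{B_s\sim X_1\sim\dots\sim X_n\}}\prod_{i=1}^ne^{a(X_i)}m_\mu(dX_i)\le2^{-n}a(s).
\]
This is summable in $n$. So finitely many balls are connected to $B_s$, and no CRCM percolates.

For existence, note that the same bound on factorial moments holds for the components under $\bar P_\Lambda$. Apply Lemma \ref{l:comp} as $\Lambda$ grows, with $E_s$ the set of connected configurations which meet $B_s$. The limit is a stationary process of disjoint connected configurations. Let $P$ be the law of their superposition. For a test function, both sides of \eqref{GNZ} are expectations of bounded functions of the components in some $E_s$. Hence $P$ satisfies \eqref{GNZ}, and (a) is proved.

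\subsection{Radii without exponential moment}
Let $P$ be a CRCM in case (b), and let $\Lambda=[0,1]^d$. Almost surely on the event that $\omega$ has an isolated ball, such balls have positive density, by the ergodic theorem. Then $k((x,R),\omega_{\Lambda^c})\ge c(\omega)R^d$ for all $x\in\Lambda$ and all large $R$, with $c(\omega)>0$. The configurations with one ball already give infinite mass to \eqref{DLR}. So there is almost surely no isolated ball.

Fix $s>0$ with $Q([0,s/2])>0$. Suppose that $\omega^s$ is finite with positive probability. Then $L(\omega_{\Delta^c})$ misses $B_s$ with positive probability for some bounded $\Delta\supset B_s$, and \eqref{DLR} produces an isolated ball. This is impossible, so $B_s$ almost surely meets balls of arbitrarily large radius.

For $T>s'$, let $U$ be the union of the $B(x,R-s')$ over the balls of $\omega$ with $R>T$. We have just shown that $0\in U^{+(s+s')}$ almost surely. Lemma \ref{l:dil} on large cubes and stationarity give
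\[
P(0\notin U)\le\Big(1+\frac{s+s'}{T-s'}\Big)^d-1\xrightarrow[T\to\infty]{}0.
\]
Thus every $B_{s'}$ is almost surely contained in a ball of $\omega$, and $k(X,\omega)=1$ for all $X$. Equation \eqref{GNZ} becomes Mecke's equation, so $P=\pi^{z,Q}$. The Poisson process has this covering property if and only if $\int R^dQ(dR)=\infty$ \cite{MR}, and it then satisfies \eqref{GNZ}. This proves (b).

\section{Proof of Theorem \ref{t3}: absence of a threshold}\label{s:3}
Let $Q=p\delta_\rho+(1-p)\delta_1$ with $\rho\le1/d$. Balls of radius $\rho$ are called \emph{small}. Define $\lambda$ and $z_-$ by
\[
\lambda=(1-p)z_-,\qquad\lambda v=0.95^d .
\]
We prove percolation at $z_-$ for large $d$, uniformly in $\rho$. We then fix $d$ and choose $z_+$ and $\rho$.

\subsection{Percolation at $z_-$}
In this subsection the constants depend only on $p$ and $q$. Call $x\in\R^d$ \emph{good} if some unit ball is centred in $B(x,1.09)$ and the unit balls centred in $B(x,1.1)$ form a connected configuration. A good point thus designates a component of $\omega$. Two good points at distance at most $0.01$ designate the same one.

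\paragraph{Step 1: a Poisson estimate.}
Let $\pi$ be the Poisson process of unit balls with intensity $\lambda$. Let $y,y'\in B_{1.1}$ with $|y-y'|>2$, and put $\hat y=y/|y|$. Then $y'\cdot\hat y<-0.7$, so $|y'+0.7\hat y|<1$. Hence $|B_{1.1}\setminus B(y,2)|\le v$.

Two centres in different components have no common neighbour. They therefore leave empty a part of $B_{1.1}$ of volume at least $(1.1^d-2)v$, which exceeds $1.09^dv$ for large $d$. Since $0.95\times1.09>1.03$, Mecke's formula gives, for large $d$,
\begin{equation}\label{bad}
\pi(x\text{ is not good})\le\big(1+(1.1^d\lambda v)^2\big)e^{-1.09^d\lambda v}\le e^{-t},\qquad t=1.03^d .
\end{equation}

To an edge $e=\{i,j\}$ of $\Z^2\subset\Z^d$ attach the box $D=D_e$, the union of the cubes $d\,i+[0,d]^d$ and $d\,j+[0,d]^d$. Let $b$ be the volume fraction of $D$ which is not good, and let $V=2\cdot1.1^dv$.

Finner's inequality \cite{F} concerns nonnegative functions $f_x$ of independent variables. If each variable enters at most $J$ of them, it states that $\E\prod_xf_x^{1/J}\le\prod_x(\E f_x)^{1/J}$. Let $x$ range over the points in $D$ of a translate of $h\Z^d$, where $1/h$ is a large integer. Each point of space lies in at most $J=V/h^d$ of the balls $B(x,1.1)$. Take $f_x=1$ if $x$ is good and $f_x=e^t$ otherwise, so that $\E_\pi f_x\le2$ by \eqref{bad}. Averaging over the translate with Jensen's inequality, we get
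\begin{equation}\label{finner}
\E_\pi\,e^{tb|D|/V}\le2^{|D|/V}.
\end{equation}

\paragraph{Step 2: comparison with the CRCM.}
Let $\Delta$ be obtained from $D$ by moving each face outwards by $5$, so that $|\Delta|\le e^{10}|D|$. By Blichfeldt's theorem \cite{Bl}, a packing of equal balls has density at most $\frac{d+2}2\,2^{-d/2}$. Since $\Delta$ tiles the space, it contains at most $K=d\,2^{-d/2}|\Delta|/v$ disjoint unit balls.

Let $\xi$ consist of the unit balls centred in $D\oplus B_2$, and let $\eta=\omega-\xi$. Let $Y$ count the small balls centred in $\Delta$. By \eqref{Nb},
\[
-K-\#\{\text{small balls meeting }L(\xi)\}\le\N(\xi|\eta)\le K .
\]
Under $\pi$, a given small ball meets $L(\xi)$ with probability at most $(1+\rho)^d\lambda v\le3\lambda v$. Apply Jensen's inequality to the normalizing constant. The conditional density of $\xi$ with respect to $\pi$ is then at most $e^H$, where $H=(2K+3\lambda vY)\log q$. Since $\E[Y\mid\omega_{\Delta^c}]\le qz_-|\Delta|$, we have
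\[
\E[H\mid\omega_{\Delta^c}]\le C\,0.95^{2d}|D|/v .
\]
By \eqref{finner} and Jensen's inequality, $t\,\E[b\mid\eta]\le VH/|D|+\log2$. As $1.1\times0.95^2<1$, it follows that
\begin{equation}\label{smallb}
\E[b\mid\omega_{\Delta^c}]\le C\,1.03^{-d}.
\end{equation}

\paragraph{Step 3: renormalization.}
Call two good points of $D$ equivalent if a chain of good points of $D$, with steps at most $0.01$, joins them. Take two independent uniform points of $D$. Go from one to the other by changing one coordinate at a time, in steps of $0.01$ followed by a shorter step. The corners of this route are uniform in $D$. The other points are among $400d^2$ fixed translates of corners. So the two points fail to be equivalent with probability at most $500d^2b$.

Declare $e$ \emph{open} if $b\le1/(2500d^2)$. One class then fills at least $4/5$ of $D_e$, hence at least $3/5$ of each of its two cubes. The large classes of two adjacent open edges intersect. An infinite open path therefore yields an infinite component of $\omega$.

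By \eqref{smallb}, given $\omega_{\Delta^c}$, the edge $e$ is closed with probability at most $\varepsilon=Cd^2\,1.03^{-d}$. For $d\ge7$, $\omega_{\Delta^c}$ determines the state of every $e'$ with $D_{e'}\cap D_e=\emptyset$. So $n$ given edges are all closed with probability at most $\varepsilon^{n/C}$. For large $d$, the mean number of closed dual circuits around the origin is finite. Every CRCM$(z_-,Q,q)$ therefore percolates.

\subsection{Absence of percolation at $z_+$}
Fix $d$. We check \eqref{crit} with $c$ and $z'$ as in Section \ref{s:skel}. Put $\kappa=\big(\frac{1+\rho}{1-\rho}\big)^d$. For any family $\zeta$ of unit balls, Lemma \ref{l:dil} gives $|L(\zeta)\oplus B_\rho|\le\kappa|L_\rho(\zeta)|$. For given $z$ and small enough $\rho$ we have $\beta-\kappa z'\ge cz/2$.

Let $\chi$ be connected and not reduced to one small ball. Let $\zeta$ be the family of its unit balls, with skeleton $\sigma$. Let $\tau$ be the family of its small balls which have no small neighbour; they are centred in $L(\zeta)\oplus B_\rho$. A minimal edge cover splits the other small balls into \emph{stars}, each made of one ball and at least one of its neighbours.

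Integrate over $\tau$ and then over $\zeta-\sigma$, as in Section \ref{s:skel}. The weight left to $\sigma$ is at most
\[
(z')^{\#\sigma}e^{-(\beta-\kappa z')|L_\rho(\sigma)|}\le w_1^{\#\sigma},\qquad w_1=z'e^{-czv2^{-d-1}}.
\]
The stars have weight at most $w_2=z'(e^{z'v(2\rho)^d}-1)$ per unit volume. The balls of radius $3$ around the centres of $\sigma$ and of the stars cover $L(\chi)$, so they form a connected configuration.

Thus \eqref{crit} follows from Lemma \ref{l:tree} with $\alpha=1$ and $\mu=(w_1+w_2)\delta_3$, provided $w_1+w_2$ is small. First choose $z=z_+>z_-$ large, to make $w_1$ small. Then choose $\rho>0$ small, to make $w_2$ small. Proposition \ref{p:crit} completes the proof.

\section{Proof of Theorem \ref{t4}: non-integrable radii}\label{s:4}
\subsection{An exponential moment for the Boolean model}
Assume the conditions of (a). Choose $q'>q$, $r>0$ and $c>0$ with
\[
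(q'-1)Q([0,r))\le(1-c)Q([r,\infty)).
\]
Let $\Lambda$ be a cube made of $2^{Jd}$ cells of diameter $r$ and volume $u$. The next proof counts configurations scale by scale, in the spirit of \cite{FS}.

\begin{lemma}\label{l:mom}
For all large $z$ and all $J$, we have $\E_{\pi^{z,Q}}\,(q')^{\N(\omega_\Lambda)}\le2q'$.
\end{lemma}
\begin{proof}
A dyadic subcube of level $j\le J$ has diameter $2^jr$. Let $I_j=[2^jr,2^{j+1}r)$ for $j<J$, let $I_J=[2^Jr,\infty)$, and put $Q_j=Q(I_j)$. Call a cell \emph{exposed} if, for every $j$, its ancestor of level $j$ contains no centre of a ball with radius in $I_j$. The other cells are covered by $L(\omega_\Lambda)$.

For a set $\gamma$ of cells, let $n_j$ be the number of cubes of level $j$ containing a cell of $\gamma$, and put
\[
\mathcal E(\gamma)=\sum_jQ_j2^{jd}n_j .
\]
The set of exposed cells equals $\gamma$ with probability at most $e^{-zu\mathcal E(\gamma)}$. The sequence $n_j$ is non-increasing and $2^{jd}n_j$ is non-decreasing. In particular $\mathcal E(\gamma)\ge n_0Q([r,\infty))$.

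A maximal dyadic cube without exposed cells is covered, so the balls centred in it lie in one component. The same holds for the balls of radius at least $r$ centred in a given cell. So $\N(\omega_\Lambda)$ is at most $1+2^d\sum_jn_j$, plus the number of balls of radius less than $r$ centred in exposed cells. Balls of radius less than $r$ are independent of the exposed set. Hence
\begin{equation}\label{sumg}
\E_{\pi^{z,Q}}\,(q')^{\N(\omega_\Lambda)}\le q'\sum_\gamma(q')^{2^d\sum_jn_j}\,e^{-czu\mathcal E(\gamma)}.
\end{equation}

We claim that $\sum_jn_j\le C\mathcal E(\gamma)$, with $C$ independent of $J$ and $\gamma$. Let $1\le s\le2^{Jd}$. The sum $\sum_jQ_j\min(2^{jd},s)$ is at least $Q([r,\infty))$, and at least $(2r)^{-d}(M(2rs^{1/d})-r^d)$. By the assumption on $M$, it is at least $(1+\log s)/C$. Therefore
\begin{equation}\label{conc}
\sum_j2^{-jd}\varphi(2^{jd})\le C\sum_jQ_j\,\varphi(2^{jd})
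\end{equation}
for $\varphi=\min(\cdot,s)$. Every nonnegative, non-decreasing concave function on $[0,\infty)$ agrees on $[1,2^{Jd}]$ with a positive mixture of these functions, so it also satisfies \eqref{conc}. Take $\varphi(y)=\min_in_i(y+2^{id})$. The two monotonicity properties give $2^{jd}n_j\le\varphi(2^{jd})\le2\cdot2^{jd}n_j$, and the claim follows.

The ancestors of the cells of $\gamma$ form a rooted subtree of the $2^d$-ary tree. It has $\sum_jn_j$ vertices and determines $\gamma$. There are at most $C^n$ such trees with $n$ vertices. For large $z$ the sum in \eqref{sumg} is thus at most $2$.
\end{proof}

\subsection{Uniqueness}
Let $P$ be a CRCM, let $\Lambda$ be as above, and put $\eta=\omega_{\Lambda^c}$. In the normalizing constant of \eqref{DLR}, keep only the configurations contained in $\Lambda$. By \eqref{Nb}, the conditional density of $\xi=\omega_\Lambda$ with respect to $\pi^{z,Q}$ is at most
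\begin{equation}\label{dens}
q^{\N(\xi)}e^{H(\eta)},\qquad\text{with }\E H=o(|\Lambda|).
\end{equation}
Indeed we may take $H=k(\Lambda,\eta)\log q+z\,m\{(x,R):x\in\Lambda,\ B(x,R)\not\subset\Lambda\}$. The balls of $\eta$ which meet $\Lambda$ also meet its boundary. Using \eqref{pack} for radii at least $1$ and the intensity bound for the others, we find $\E\,k(\Lambda,\eta)=o(|\Lambda|)$.

By \eqref{dens} and Lemma \ref{l:mom}, $\E[(q'/q)^{\N(\omega_\Lambda)}\mid\eta]\le2q'e^H$. Jensen's inequality gives $\E\N(\omega_\Lambda)=o(|\Lambda|)$. By \eqref{dens} again, the relative entropy of $P$ with respect to $\pi^{z,Q}$ in $\Lambda$ is $o(|\Lambda|)$. This entropy is superadditive and $P$ is stationary, so it vanishes in every cube. Hence $P=\pi^{z,Q}$, which proves (a).

\subsection{Construction of a second measure}
As in \cite{DH15}, a gain in free energy separates the second measure from the Poisson process. Fix $z>0$ and assume that a condition of (a) fails.

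\paragraph{Step 1: some open cube satisfies $Z(\Lambda)>e^{z|\Lambda|}$.}
If $Q(\{0\})\ge1/q$, the configurations of points contribute at least $e^{z|\Lambda|}$. The other configurations contribute a positive amount when $\Lambda$ is large.

Otherwise $M(T)=o(\log T)$ along a sequence. Fix $r$ with $Q([0,r])>0$. Keep only the radii at most $T$, apply Jensen's inequality, and count the isolated balls of radius at most $r$. For $T\geq r$ this gives
\[
\liminf_{|\Lambda|\to\infty}\frac{\log Z(\Lambda)}{|\Lambda|}\ge z-zQ((T,\infty))+zQ([0,r])\,e^{-2^dzv(M(T)+r^d)}\log q .
\]
Along the sequence the last term is $T^{-o(1)}$, whereas $Q((T,\infty))\le M(T)/T^d$. So the right-hand side exceeds $z$ for some $T$.

\paragraph{Step 2: removing the very large balls.}
Since $Z$ is supermultiplicative, there is $\delta>0$ with $Z(n\Lambda)\ge e^{(z+\delta)|n\Lambda|}$ for all $n$. Under $P_n=\bar P_{n\Lambda}$ we then have $\E\,q^{-\N}\le e^{-\delta|n\Lambda|}$, and so $\E\N\ge\delta|n\Lambda|/\log q$.

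Let $U_T$ be the union of the balls of radius larger than $T$. Along a subsequence, $P_n(0\in U_T)$ converges for every integer $T$ to a limit $\theta_T$. These limits decrease to some $\theta$. At most $|n\Lambda|/(vT^d)$ components contain a ball of radius larger than $T$, and the others have their centres outside $U_T$. The finite-volume GNZ equation therefore gives
\[
\delta/\log q\le(vT^d)^{-1}+qz(1-\theta_T).
\]
Hence $\theta<1$. Choose $T_n\to\infty$ so slowly that $P_n(0\in U_{T_n})\to\theta$, and set $P_n'=P_n(\,\cdot\mid0\notin U_{T_n})$.

By Lemma \ref{l:dil}, $P_n(0\in U_T^{+s}\setminus U_T)\le(1+s/T)^d-1$. With $T=T_n$, this shows that $P_n'$ is asymptotically translation invariant in total variation. With $T$ fixed, it gives
\begin{equation}\label{tight}
\limsup_nP_n'(U_T\text{ meets }B_s)\le\frac{(1+s/T)^d-1+\theta_T-\theta}{1-\theta}\xrightarrow[T\to\infty]{}0 .
\end{equation}
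Given the random translation, the conditioning only forbids some balls of radius larger than $T_n$. So $P_n'$ still satisfies \eqref{GNZ} up to $o(1)$ for test functions, and Lemma \ref{l:comp} applies on $S$ with $\nu=qz\,m$ and $E_s=\{X\subset B_s\}$. We obtain a stationary limit $P$ of finite intensity.

By \eqref{tight}, every $\omega^s$ is $P$-almost surely finite, and expectations of bounded functions of $\omega^s$ converge. In particular $P\ne\pi^{z,Q}$.

\paragraph{Step 3: $P$ has at most one infinite component.}
Replace $k(X,\omega)$ in \eqref{GNZ} by the number of balls of $\omega$ adjacent to $X$. This gives an inequality which passes to the limit. It shows that if $P(E)=0$, then $\omega+\delta_X\notin E$ for $m\otimes P$-almost all $(X,\omega)$.

Since $Q$ has unbounded support, any three components are met by a set of balls $X$ of positive measure. By Lemma \ref{l:BK}(ii) there are at most two infinite components. The event $E$ that there are exactly two is translation invariant, so it agrees almost surely with a tail event $E'$ \cite[Proposition 14.9]{G}. Adding a ball which joins the two components leads from $E\cap E'$ into the null set $E'\setminus E$. Hence $P(E)=0$.

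\paragraph{Step 4: $P$ is a CRCM.}
For $X\subset B_s$ we have $k(X,\omega)=k(X,\omega^s)$, unless two components of $\omega^s$ meet both $X$ and $B_s^c$. This exceptional event depends only on $\omega^s$. Its $P$-probability tends to $0$ as $s\to\infty$, by Step 3 and because $X$ has finitely many neighbours. Since $q^{1-k}\le q$, we may let $n\to\infty$ and then $s\to\infty$ in \eqref{GNZ} for each test function. So $P$ is a CRCM, and (b) is proved.

\section{Annex: proof of Theorem \ref{t5}}
We use the Fortuin-Kasteleyn representation \cite[Proposition 3.1]{H}. Take a CRCM$(z,Q,q)$ with at most one infinite component. Colour its finite components independently and uniformly, and give the infinite one a fixed colour. The result is a WR$(qz,Q,q)$, which is ergodic if the CRCM is. The proof that it is a WR uses only \eqref{GNZ}.

\paragraph{Part (a).}
In both cases a CRCM exists \cite{DH15} and can be chosen ergodic \cite{G}. It has at most one infinite component \cite[Theorem 1]{H}, and it percolates by Theorem \ref{t1} or Theorem \ref{t3}. The representation gives the $q$ measures.

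\paragraph{Part (b).}
Repeat the proof of Proposition \ref{p:crit} with $w(\xi)=z^{\#\xi}\1_{\mathcal A}(\xi+\eta)$. The intensity is again at most $qz\,m$, and \eqref{two} holds after summing over the colours of $\tau$ and of $\chi$. Nothing else about $w$ was used. So all components are finite under every WR$(qz,Q,q)$.

As in Section \ref{s:2}, the factorial moment densities of the coloured components are $\prod_iz^{\#\chi_i}$ times the probability that $L(\omega)$ misses the disjoint $\chi_i$. They are bounded by a product, so they determine the law. They do not depend on the colours of the $\chi_i$, which gives the invariance.

\paragraph{Part (c).}
For the second assertion, colour the measure built in Section \ref{s:4}. For the first, let $\eta=\omega_{\Lambda^c}$ and fix $s<T$. Let $G$ be the set of $x\in\Lambda$ such that $B(x,s)$ either lies in a ball of $\eta$ or misses $L(\eta)$. Any family of balls of radius at most $s$ centred in $G$ has an admissible colouring. The normalizing constant is therefore at least $\exp(zQ([0,s])|G|)$.

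Balls of $\eta$ with radius at most $T$ affect only a boundary layer of $\Lambda$. Apply Lemma \ref{l:dil} to the other balls, with radii reduced by $s$. Uniformly in $\eta$,
\[
|\Lambda\setminus G|\le\Big(\Big(\frac{T+s}{T-s}\Big)^d-1+o(1)\Big)|\Lambda|.
\]
Letting $T\to\infty$ and then $s\to\infty$, we see that the uncoloured configuration satisfies \eqref{dens}. Its law is thus $\pi^{z,Q}$. This process is connected, so there is a single colour. It is also ergodic, so its law given that colour is still $\pi^{z,Q}$.

\end{document}
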